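\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\err}{\operatorname{err}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\G{\mathcal{G}}
\def\oo{\mathcal{O}}
\def\xx{\mathcal{X}}
\def\eps{\varepsilon}
\def\Lbar{\bar{L}}
\def\omar{\omega_{\mathrm{Ar}}}
\def\opar{\oo(P)_{\mathrm{Ar}}}
\def\oqar{\oo(Q)_{\mathrm{Ar}}}
\numberwithin{equation}{section}

\begin{document}

\title[The family Arakelov metric in every dimension]{Chern-Weil theory for the family Arakelov metric in every dimension}
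\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Chern-Weil formula of M.~Jespers and R.~de Jong from semistable one-parameter families of curves to arbitrary families. In every dimension, the intersection numbers of the Mumford-Lear extensions converge to the integral of the Chern forms along a cofinal category of regular models. From dimension three on the word ``cofinal'' cannot be removed: the limit over all regular models exists only if the b-divisor is Cartier. The main tool is a construction of regular fans from empty ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

Chern-Weil theory computes intersection numbers as integrals of curvature forms, and D.~Mumford \cite{mu} showed that it tolerates mild singularities at infinity. Let $S$ be a smooth connected quasi-projective complex variety of dimension $n\ge2$, not complete. A \emph{regular nc-model} of $S$ is a smooth completion with normal crossings boundary. These models form a cofiltered category $\I$. If the smooth hermitian line bundles $\Lbar_1,\dots,\Lbar_n$ on $S$ are \emph{good} on $\xx\in\I$, their canonical extensions satisfy
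\begin{equation}\label{cw}
[\Lbar_1,\xx]\cdots[\Lbar_n,\xx]=\int_S c_1(\Lbar_1)\wedge\dots\wedge c_1(\Lbar_n).
\end{equation}

J.I.~Burgos Gil, J.~Kramer and U.~K\"uhn \cite{bkk} found that (\ref{cw}) fails for Jacobi forms, and repaired it by letting the model vary. If a power of $\Lbar$ has logarithmic growth on $\xx$ outside codimension two, the metric determines a $\qq$-line bundle $[\Lbar,\xx]$, the \emph{Mumford-Lear extension}. The family $[\Lbar]=([\Lbar,\xx])_{\xx\in\I}$ is a b-line bundle. It is \emph{Cartier} if above some model its members are related by pullback. As in \cite[Section~2]{jj}, a tuple $([\Lbar_1],\dots,[\Lbar_n])$ is \emph{integrable} on a cofiltered subcategory $\I'\subset\I$ if the left hand side of (\ref{cw}) converges in $\rr$ as a net indexed by $\I'$. A single $[\Lbar]$ is integrable if $([\Lbar],\dots,[\Lbar])$ is. Write $\omar$ and $\opar$ for the relative cotangent bundle and the bundle of a section, with their fiberwise Arakelov metrics.

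\begin{thm}[{Jespers and de Jong, \cite[Theorem~1.3]{jj}}]\label{jjthm}
Let $S\to C^0$ be a smooth proper family of curves of positive genus over a smooth curve, with semistable reduction. Let each of $\Lbar_1,\Lbar_2$ be $\omar$ or some $\opar$, twisted by a good hermitian line bundle from the base. Then $([\Lbar_1],[\Lbar_2])$ is integrable on $\I$, and the limit is the rational number $\int_Sc_1(\Lbar_1)\wedge c_1(\Lbar_2)$.
\end{thm}

Several Chern-Weil formulas in higher dimension have been proved since. Those of Botero, Burgos Gil, Holmes and de Jong \cite{bbhj} and of Xia \cite{xia} use the product of nef b-divisors of Dang and Favre \cite{df}; see also \cite{bb}. That of Guo \cite{guo} uses the product of adelic line bundles of Yuan and Zhang \cite{yz}, and applies to the Arakelov metric by work of Yuan \cite{yuan}. These products are defined by approximating the b-divisor with auxiliary nef divisors. They do not describe the numbers $[\Lbar_1,\xx]\cdots[\Lbar_n,\xx]$, because for $n\ge3$ the incarnations of a nef b-divisor need not be nef. In this paper we determine what happens to these numbers.

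Let $\A(S)$ be the group of smooth hermitian line bundles on $S$ generated by those that are good on some model, and by the Deligne pairings
\begin{equation}\label{gens}
\pair{\opar,\omar},\qquad \pair{\opar,\oqar},\qquad \pair{\omar,\omar}
\end{equation}
of all smooth projective families of curves of positive genus over $S$ and all their sections $P,Q$. If $S\to Y$ is itself a family of curves, then $\omar$ and $\opar$ belong to $\A(S)$: use $S\times_YS\to S$ and the diagonal. So do the pullbacks of good line bundles on $Y$. Fiber powers of $S$ over $Y$ are covered in the same way. We make no assumption on the reduction.

\begin{thm}\label{main}
Every element of $\A(S)$ has a Mumford-Lear extension on every $\xx\in\I$. For each finitely generated subgroup $G\subset\A(S)$ there is a cofinal full subcategory $\I'\subset\I$ such that, for all $\Lbar_1,\dots,\Lbar_n\in G$,
\[
\lim_{\xx\in\I'}\,[\Lbar_1,\xx]\cdots[\Lbar_n,\xx]=\int_S c_1(\Lbar_1)\wedge\dots\wedge c_1(\Lbar_n).
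\]
The integral converges absolutely.
\end{thm}

Since $\I'$ is cofinal, it has the same b-divisors as $\I$. The next result shows that the passage to $\I'$ is needed whenever $n\ge3$ and the b-divisor is not Cartier.

\begin{thm}\label{cluster}
Let $\Lbar\in\A(S)$ and $I=\int_Sc_1(\Lbar)^n$. Let $\mathrm{Cl}\subset[-\infty,\infty]$ be the set of cluster values of the net $([\Lbar,\xx]^n)_{\xx\in\I}$.
\begin{enumerate}
\item[(a)] If $n=2$, or if $[\Lbar]$ is Cartier, then $\mathrm{Cl}=\{I\}$.
\item[(b)] If $n=3$ and $[\Lbar]$ is not Cartier, then $[\Lbar]$ is not integrable on $\I$. If moreover $\Lbar$ is semipositive up to a good twist, then $\mathrm{Cl}=[-\infty,I]$.
\item[(c)] If $n\ge4$ and $[\Lbar]$ is not Cartier, then $\mathrm{Cl}=[-\infty,\infty]$.
\end{enumerate}
\end{thm}

By polarization, (a) contains the integrability and the formula of Theorem~\ref{jjthm}, without semistability. Our identities hold in $\rr$; we make no assertion of rationality.

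\begin{cor}\label{compacttype}
Let $S\to Y$ be a smooth projective family of curves of genus $g\ge1$ with $\dim Y\ge2$. Let $\Lbar$ be $\opar$, or $\omar$ with $g\ge2$, twisted by a good line bundle. Then $[\Lbar]$ is integrable on $\I$ if and only if all one-parameter degenerations of the family have semistable reduction of compact type after base change.
\end{cor}

We outline the proof of Theorem~\ref{main}. The b-line bundle $[\Lbar]$ is given by a function $\varphi$ on a cone complex. Its incarnation on a toroidal blow-up is the piecewise linear interpolant of $\varphi$ on a regular subdivision. Fineness of the subdivision does not control the error, since thin cones can contribute a great deal. We use the cones spanned by the lattice points on certain empty ellipsoids through the origin. They have bounded multiplicity, so they can be resolved in boundedly many steps, and this suffices where $\varphi$ is smooth. The singularities of $\varphi$ lie on faces, which we remove one dimension at a time by inserting thin layers of joins.

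Limits of this kind were studied by Botero \cite{bo} for toric b-divisors with nef incarnations, and by Zhang \cite{zhgs}, Kolb \cite{ko} and Amini \cite{am} for products of curves. The last three use ramified base change, so their models are not models of a fixed variety. Several of our tools have earlier sources. The coordinates of Section~\ref{sec:slope} are Hepp's \cite{hepp}. The functions of Section~\ref{sec:euler} generalize the virtual polytopes of \cite{kp}, whose description by a degree appears in \cite{kt}. The quadratic forms of Section~\ref{sec:del} go back to Hermite, see \cite{la}, and the polyhedron there is a tropical wave front in the sense of Kalinin and Shkolnikov \cite{ks}. The comparison of masses in Lemma~\ref{nefapprox} follows \cite{bbhj}.

The paper is organized as follows. Section~\ref{sec:slope} describes $\varphi$, and Section~\ref{sec:euler} states the combinatorial result that we need. It is proved in Sections~\ref{sec:del}--\ref{sec:comb}. Sections~\ref{sec:main} and~\ref{sec:cluster} deduce the results above.

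\section{Slope functions}\label{sec:slope}

An \emph{snc-model} is a projective regular nc-model whose boundary components are smooth. Such models are cofinal in $\I$. The cone complex of an snc-model $\xx$ has a cone $\rr^k_{\ge0}$ for each stratum of codimension $k$. If the boundary is locally $z_1\cdots z_k=0$, we put $u(z)=(-\log|z_i|)_i$ and $|u|=\sum u_i$. A boundary component $E$ of a higher model gives a point $v_E=(\ord_Ez_i)_i$ of the complex. A rational piecewise linear function $\psi$ defines the Cartier b-divisor $D_\psi=\sum\psi(v_E)E$. A cone is \emph{regular} if it is generated by part of a lattice basis. Regular subdivisions of the complex define regular nc-models, the \emph{toroidal blow-ups} of $\xx$.

The barycentric subdivision cuts $\rr^k_{\ge0}$ into copies of
\[
H_k=\{x_1\ge x_2\ge\dots\ge x_k\ge0\}.
\]
On $H_k$ we put $t_j=x_{j+1}/x_j$.

\begin{definition}
A function $\varphi$ on $H_k$ is \emph{tame} if it is continuous and homogeneous of degree one, and $\varphi/x_1$ is a rational function of $t$ whose denominator has no zero on $[0,1]^{k-1}$.
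\end{definition}

For tame $\varphi$, the difference $\varphi(x_1,\dots,x_j,0,\dots)-\varphi(x_1,\dots,x_{j-1},0,\dots)$ vanishes when one of $t_1,\dots,t_{j-1}$ does. Hence
\begin{equation}\label{expansion}
\varphi=\sum_jx_jf_j(t_1,\dots,t_{j-1})
\end{equation}
with $f_j$ smooth on the closed cube. Differentiating, we see that $d\varphi$ extends to a smooth function of $t\in[0,1]^{k-1}$, so $\varphi$ is Lipschitz. If $t$ lies over a relative interior point of a face of $H_k$, then $d\varphi(t)$ restricts on that face to the differential of the restriction of $\varphi$.

\begin{prop}\label{slope}
Each $\Lbar\in\A(S)$ has all Mumford-Lear extensions. On every sufficiently high snc-model $\xx$ there are a $\qq$-line bundle $L_0$ extending $L$ and a function $\varphi$ on the cone complex with the following properties.
\begin{enumerate}
\item[(a)] On each cone, $\varphi$ is a rational function over $\qq$ which is tame on each barycentric piece.
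\item[(b)] If $s$ is a local generator of $L_0$ and $\eta>0$, then locally
\[
\bigl|-\log\|s\|-\varphi(u(z))\bigr|\le\eta|u(z)|+O_\eta(1).
\]
\item[(c)] For every $\xx'$ above $\xx$ we have $[\Lbar,\xx']=L_0+\sum_E\varphi(v_E)E$.
\end{enumerate}
\end{prop}

\begin{proof}
Once the extensions exist, (c) follows from (b). For good bundles take $\varphi=0$. So let $\Lbar$ be one of (\ref{gens}). In genus one, $\omar^{\otimes12}$ is isometrically trivial and only the second pairing matters. Let $S'\to S$ be a finite \'etale cover that trivializes the $3$-torsion of the jacobians.

\emph{Existence.} Outside codimension two, the normalization of a model in $S'$ is smooth with smooth boundary, and the family extends over it as a nodal curve with sections. There a power of $\Lbar$ extends with a continuous metric, by \cite[Theorem~1.3]{dj}. The resulting estimates descend along the finite map.

\emph{The function $\varphi$.} Consider Hassett's proper stack \cite{ha} of nodal curves with two smooth marked points of weight $1/2$, which may coincide. For the third pairing use $\overline{\mathcal M}_g$ instead. Let $\xx$ be high enough to map to the coarse space. Let $L_0$ be the pullback of $P^*\omega$, $P^*\oo(Q)$ or $\pair{\omega,\omega}$, respectively. Near a point of $\xx$, after adjoining roots of the $z_i$, the map lifts to the deformation space of the limit curve. The smoothing parameter of a node $e$ is then a unit times $\prod z_i^{c_{ei}}$, with $c_{ei}\in\qq_{\ge0}$ not all zero. Give the dual graph the edge lengths $l_e=\sum c_{ei}u_i$, and let $x,y$ be the vertices carrying $P,Q$. In terms of Zhang's invariants \cite{zh} put
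\[
\varphi(u)=-g_\mu(x,x),\qquad g_\mu(x,y),\qquad -\epsilon
\]
in the three cases. By \cite[Theorem~1.4]{dj}, along an arc with parameter $\varpi$ on which $z_i$ has order $u_i$,
\begin{equation}\label{arc}
\log\|s\|=\varphi(u)\log|\varpi|+O(1).
\end{equation}
In particular the local definitions agree.

\emph{Proof of} (a). Let $r$ be the effective resistance, extended bilinearly to measures, and $K$ the canonical divisor of the polarized graph. Then $\mu=(\delta_K+2\mu_{\mathrm{can}})/2g$ and
\[
2g_\mu(x,y)=r(x,\mu)+r(y,\mu)-r(x,y)-r(\mu,\mu),\qquad\epsilon=r(\delta_K,\mu).
\]
Moreover $r(x,\mu_{\mathrm{can}})=\frac12\int(\partial_yr(x,y))^2dy$ is independent of $x$; see \cite{br}. Since $r$ is continuous under contraction of edges and $|\partial_yr|\le1$, the function $\varphi$ is continuous on the closed cone.

Let $I_e^{xy}$ be the current through $e$ of the unit flow between vertices $x$ and $y$. Then $r(x,y)=\sum l_e(I_e^{xy})^2$. At relative position $\vartheta\in[0,1]$ on an edge from $e^-$ to $e^+$,
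\[
\partial_yr(x,y)=I_e^{xe^-}+I_e^{xe^+}+(1-2\vartheta)(1-I_e^{e^-e^+}).
\]
So $\varphi$ is a sum of terms $l_e\cdot(\text{polynomial in the currents})$. By Kirchhoff's formula each current is a quotient whose denominator is $\sum_{\mathcal T}\prod_{e\notin\mathcal T}l_e$, summed over spanning trees, and whose numerator is a signed subsum. On $H_k$ we have $l_e=x_{i(e)}p_e(t)$ for a polynomial $p_e$ that is positive on the closed cube. By the greedy algorithm there is a spanning tree that minimizes $\#\{e\notin\mathcal T:i(e)>j\}$ for all $j$ at once. This number is the exponent of $t_j$ in its term. After cancelling that monomial, the denominator is positive on the closed cube. This proves (a).

\emph{Proof of} (b). On the moduli spaces with level structure, the bundles (\ref{gens}) underlie adelic line bundles. This is \cite[Theorem~2.3]{yuan} with \cite[Theorem~4.1.3]{yz}; in genus one use the Poincar\'e bundle and \cite[Theorem~6.1.1]{yz}. By definition this gives a smooth projective completion of $S'$ over $\xx$, and a continuously metrized $\qq$-line bundle $L_0+D'$ on it, with $D'$ in the boundary, such that the logarithms of the two metrics differ by at most $\eta|u|+O(1)$. Choose a rational piecewise linear $\psi$ with $|\psi-\varphi|\le\eta|u|$, and enlarge the completion so that $D_\psi$ is defined on it. Apply (\ref{arc}) to arcs transversal to its boundary components. We find that $\pm(D'-D_\psi)$ is at most $2\eta$ times the pullback of the boundary of $\xx$. As $D_\psi$ has Green function $\psi(u(z))+O(1)$, we obtain (b) with $4\eta$.
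\end{proof}

We call $\varphi$ the \emph{slope function} of $\Lbar$.

\begin{lem}\label{semipos}
A positive power of any element of $\A(S)$ is a quotient of two semipositive elements of $\A(S)$. The slope function of a semipositive element is convex on each cone.
\end{lem}

\begin{proof}
The bundles $\pair{\omar,\omar}$, $\pair{\opar,\omar}$ and
\[
\pair{\opar,\oqar}^{\otimes2}\otimes\pair{\opar,\omar}\otimes\pair{\oqar,\omar}
\]
are semipositive. This can be tested on curves in $S$, where it is recalled in the proof of \cite[Lemma~12.4]{jj}. The curvature of a good metric is bounded by a Poincar\'e form, and some good metric on an ample bundle has a curvature that dominates this form. This gives the first assertion. For the second, the average of $-\log\|s\|$ over the tori $|z_i|=e^{-u_i}$ is convex in $u$, and has recession function $\varphi$ by Proposition~\ref{slope}(b).
\end{proof}

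\section{Intersection numbers and Euler characteristics}\label{sec:euler}

Let $C$ be a pointed polyhedral cone with compact cross-section $\Pi_C$. Let $\psi$ be a continuous semialgebraic function on $C$, homogeneous of degree one. For a linear form $m$ put
\[
W_C(\psi)(m)=1-\chi\bigl(\{z\in\Pi_C:\psi(z)<m(z)\}\bigr),
\]
where $\chi$ is the Euler characteristic of singular homology. We use four properties.
\begin{enumerate}
\item[(W1)] Inclusion-exclusion holds for finite covers of $C$ by polyhedral cones.
\item[(W2)] If $\psi$ is convex, $W_C(\psi)$ is the indicator function of $\{m:m\le\psi\}$.
\item[(W3)] If $C=\rr_{\ge0}v\oplus C'$ and $\psi(\lambda v+b)=\lambda\psi(v)+\psi(b)$ for $b\in C'$, then $W_C(\psi)=\mathbf 1_{\{m(v)\le\psi(v)\}}W_{C'}(\psi)$.
\item[(W4)] If $C=\rr_{\ge0}v\oplus C'$ and $\psi$ is $c$-Lipschitz in the direction $v$, then $W_C(\psi)$ vanishes for $m(v)>c$ and equals $W_{C'}(\psi)$ for $m(v)<-c$.
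\end{enumerate}
Here (W1) is Mayer-Vietoris and (W2) is clear. In (W3) and (W4) the set $\{\psi<m\}$ is either star-shaped around $v$, or retracts onto its intersection with $\Pi_{C'}$.

\begin{lem}\label{push}
Let $\xx$ be an snc-model in which all intersections of boundary components are connected. Let $\psi_i$ be uniformly Lipschitz rational piecewise linear functions on its cone complex, such that $W_C(\psi_i)$ converges in $L^1_{\mathrm{loc}}$ for every cone $C$. Then the pushforwards to $\xx$ of the powers of $D_{\psi_i}$ converge numerically, and their limits depend only on the limits of the $W_C(\psi_i)$.
\end{lem}

\begin{proof}
Let $\psi$ be linear on the cones of a regular subdivision. The boundary components $B_j$ define a smooth map from $\xx$ to the quotient stack of a toric variety by its torus, and the toroidal blow-up is the pullback of a toric one. By the localization formula \cite{brion}, the pushforward of $\exp(D_\psi)$ is therefore a power series in the $B_j$. Its part in the variables of a cone $C=\rr_{\ge0}^k$ is
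\begin{equation}\label{brion}
u_1\cdots u_k\sum_\sigma\frac{e^{\psi_\sigma(u)}}{\prod_vu_v}=u_1\cdots u_k\int W_C(\psi)(m)\,e^{m(u)}\,dm\qquad(u_i>0).
\end{equation}
Here $\sigma$ runs over the $k$-dimensional cones in $C$, the form $\psi_\sigma$ is the linear extension of $\psi|_\sigma$, and $u=\sum u_vv$ in terms of the generators of $\sigma$.

To see the equality in (\ref{brion}), retract $\{\psi<m\}$ onto the subcomplex spanned by the vertices that it contains. This gives
\[
W_C(\psi)=\sum_{\rho\subset C}(-1)^{\dim\rho}\prod_{v\in\rho}\mathbf 1_{\{m(v)>\psi(v)\}}.
\]
Now apply the exponential valuation, which vanishes on polyhedra containing a line \cite[Chapter~VIII]{ba}. The integral converges by (W4).

The right hand side of (\ref{brion}) is the Laplace transform of $(-1)^k\partial_1\cdots\partial_kW_C(\psi)$. By (W4) this distribution is supported in $[-c,c]^k$. So for $\psi=\psi_i$ all Taylor coefficients converge.
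\end{proof}

For a regular fan $\Sigma$, let $\varphi_\Sigma$ be the function that is linear on its cones and agrees with $\varphi$ on its rays. Put $H=H_n$. The next three sections prove the following.

\begin{thm}\label{comb}
Given finitely many tame functions $\varphi$ on $H$, there are regular subdivisions $\Sigma_i$ of $H$ such that, for each $\varphi$, the $\varphi_{\Sigma_i}$ are uniformly Lipschitz and $W_H(\varphi_{\Sigma_i})\to W_H(\varphi)$ in $L^1_{\mathrm{loc}}$.
\end{thm}

\section{Delaunay fans}\label{sec:del}

Let $q$ be the first coordinate on $\rr^k$. From now on $\Pi_C=C\cap\{q=1\}$. Let $V\subset\rr^k$ be a rational subspace of dimension $d+1$ on which $q\ne0$, and put $\Lambda=V\cap\zz^k$. The parameter $\eps>0$ is small, and implied constants do not depend on it. For $x\in V$ with $q(x)=1$, and $T>0$, put
\[
A_{x,T}(v)=|v-q(v)x|^2+Tq(v)^2,\qquad
T(x)=\sup_{v\in\Lambda,\ q(v)>0}\Bigl(\frac{\eps}{q(v)}-\Bigl|x-\frac v{q(v)}\Bigr|^2\Bigr).
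\]
The set $\{A_{x,T}<\eps q\}$ is an $A_{x,T}$-ball of radius $\eps/(2\sqrt T)$ with $0$ on its boundary. It contains no lattice point if and only if $T\ge T(x)$. A vector that attains the supremum is called \emph{active} at $x$. Active vectors are primitive.

The dual form is $A_{x,T}^*(w)=|w'|^2+w(x)^2/T$, where $w'=w|_{\ker q}$. We use the flatness theorem \cite[Chapter~VII]{ba}: if an open euclidean ball of radius $R$ misses a lattice, the dual lattice has a non-zero vector of length $\lesssim1/R$.

\begin{lem}\label{height}
We have $\inf_xT(x)/\eps^2\to\infty$ as $\eps\to0$. Let $V'\subset V$ be a rational hyperplane on which $q\neq0$. For small $\eps$, each closed half-space bounded by $V'$ that contains $x$ contains all vectors active at $x$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. The function $T$ is periodic under $\Lambda\cap\ker q$, so we may keep $x$ bounded. Fix $c>0$ and suppose $T(x)\le c\eps^2$. Flatness gives $0\ne w\in\Lambda^*$ with $|w'|=O_c(1)$ and $w(x)=O_c(\eps)$. So $w$ lies in a finite set, and $w'\ne0$ for small $\eps$. The orthogonal projection $x'$ of $x$ to $\{w=0,\ q=1\}$ is at distance $O_c(\eps)$. If $T'$ is the function attached to $\ker w$, then $T(x)\ge T'(x')-|x-x'|^2$. By induction this exceeds $c\eps^2$ for small $\eps$, a contradiction.

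An active vector satisfies $|v-q(v)x|^2\le\eps^2/(4T(x))\to0$. Write $V'=\ker w$ with $w$ integral. If $x\in V'$, it follows that $|w(v)|<1$, so $v\in V'$. For general $x$, with projection $x'\in V'$, Pythagoras shows that a vector active at $x'$ gives a larger value at $x$ than any vector strictly on the other side of $V'$.
\end{proof}

It follows that $|x|^2+T(x)$ is locally a maximum of finitely many affine functions. Its subdifferential at $x$ is twice the convex hull of the points $v/q(v)$ with $v$ active. The cones spanned by the sets of active vectors thus form a locally finite fan on $\{q>0\}$, the \emph{Delaunay fan}. By the usual proximal parametrization of a subdifferential, every $y\in V$ with $q(y)=1$ is uniquely of the form
\begin{equation}\label{minty}
y=\tfrac12(\zeta+x),\qquad\zeta\in\operatorname{conv}\{v/q(v):v\text{ active at }x\},
\end{equation}
and $\zeta,x$ are continuous and piecewise affine in $y$.

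Take $V=\rr^k$. Fix finitely many rational cones $C$, together with their faces, inside a rational cone $C_0$ with $q>0$ on $C_0\setminus0$. By Lemma~\ref{height}, for small $\eps$ the Delaunay fan subdivides $C_0$ and each $C$, and induces on the span of $C$ the Delaunay fan of that span. Also $y\in\Pi_C$ implies $\zeta,x\in\Pi_C$.

Write $A_x=A_{x,T(x)}$. Let $\V_x$ be the Voronoi cell of $0$ for $A_x$, and $o_x$ the center of $\{A_x<\eps q\}$. Then
\begin{equation}\label{center}
o_x\in\V_x,\qquad A_x(o_x,\cdot)=\tfrac\eps2q.
\end{equation}
For $v$ active we have $o_x-v\in\V_x$, hence $v\in2\V_x$. Also $A_x\ge\eps$ on $\Lambda\setminus0$, so $\V_x$ contains a euclidean ball of radius $\gtrsim\sqrt\eps$ when $x$ is bounded.

For a regular fan we write $v\in\sigma$ when $v$ is a primitive generator of $\sigma$. We let $\lambda_v$ be the piecewise linear function with value $1$ at $v$ and $0$ at the other generators.

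\begin{lem}\label{resolve}
The Delaunay subdivision of $C_0$ has a regular refinement $\Sigma_\eps$ with the following property. For $\sigma\in\Sigma_\eps$ let $\rho(\sigma)$ be the smallest Delaunay cone containing $\sigma$, and $\sigma^*$ the set of $x$ at which the generators of $\rho(\sigma)$ are active. For $x\in\sigma^*$ let $\pr_{\sigma,x}$ be the $A_x$-orthogonal projection onto the span of $\sigma$. Then for $v\in\sigma$,
\[
|v-q(v)x|^2\lesssim\eps q(v),\qquad A_x(v)\lesssim\frac{\eps^2}{T(x)},\qquad v\in c\V_x,\qquad\sup_{\V_x}|\lambda_v\circ\pr_{\sigma,x}|\lesssim1,
\]
where $c$ depends only on $k$, and $\lambda_v$ is extended linearly from $\sigma$.
\end{lem}

\begin{proof}
Triangulate without new rays. Consider a $j$-dimensional cone of the result. The Voronoi cell of the lattice in its span has normalized volume one and contains the points $\pm v/2$. So the multiplicity of the cone is at most $j!$.

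Resolve by star subdivisions at non-zero lattice points of half-open fundamental parallelepipeds. Each step lowers the multiplicity of every maximal cone that it subdivides. So a cone is subdivided to depth at most $k!$. Each final generator is then a non-negative combination of active vectors with coefficient sum at most $k^{k!}$. The first three bounds follow, the first because $|v-q(v)x|^2/q(v)$ is convex and homogeneous of degree one.

The projection maps $\V_x$ into the Voronoi cell of the lattice in the span of $\sigma$. This cell has volume one and contains $v'/c$ for all $v'\in\sigma$. Hence its points have bounded coordinates.
\end{proof}

We have $A_x(v)=|v|^2-q(v)\ell_x(v)$ for the linear form $\ell_x=2\pair{x,\cdot}-(|x|^2+T(x))q$. Fix one of the cones $C$ and work in its span $V$. The $\ell_x$ fill the boundary of the convex, locally polyhedral set
\[
\{\ell\in V^*:\ \ell(v)\le|v|^2/q(v)-\eps\ \text{ for all }v\in\Lambda\text{ with }q(v)>0\},
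\]
whose normal fan is the Delaunay fan. Call $\sigma\subset C$ \emph{full} if $\dim\sigma=\dim\rho(\sigma)>0$. For such $\sigma$ let $F_\sigma=\{\ell_x:x\in\sigma^*\cap\Pi_C\}$. This set is parallel to $\sigma^\perp$, and we measure its volume with the lattice $\sigma^\perp\cap\Lambda^*$. Put $q_\sigma=\max_{v\in\sigma}q(v)$.

\begin{lem}\label{count}
We have $\sum_{\sigma\ \mathrm{full}}\eps^{\dim\sigma}q_\sigma\vol(F_\sigma)\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Let $T_0\le\eps$ be a power of two and $R=\eps/\sqrt{T_0}$. Cut the set of $x\in\Pi_C$ with $T_0\le T(x)<2T_0$ into pieces by a grid of cubes of side $\sqrt{T_0}$. Fix a non-empty piece and a point $x_0$ in it. Identify $V$ with $V^*$ by $A_{x_0}$, for which $\Lambda$ has covolume $\asymp\sqrt{T_0}$. On the piece, $A_x\asymp A_{x_0}$ and $\ell_x-\ell_{x_0}$ has length $\lesssim\sqrt{T_0}$.

Let $F'_\sigma$ be the part of $F_\sigma$ over the piece, let $j=\dim\sigma$, and let $D_\sigma$ be the covolume of the lattice spanned by $\sigma$. If $F'_\sigma\neq\emptyset$, the generators of $\sigma$ have length $\lesssim R$. The sets
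\[
F'_\sigma+\eps R^{-2}\operatorname{conv}(0,\,v:v\in\sigma)
\]
lie in a ball of radius $\lesssim\sqrt{T_0}$. They overlap in measure zero, being built from faces and normal cones of a convex set. Their volumes are $\asymp\vol(F'_\sigma)\,\eps^j(D_\sigma/R^j)^2/\sqrt{T_0}$. Let $N$ be the number of lattice vectors of length at most $R$. Then $N\gtrsim R^j/D_\sigma$ by the pigeonhole principle. Hence
\[
\sum_\sigma\eps^j\vol(F'_\sigma)\lesssim N^2\,T_0^{1+d/2}.
\]
We have $q_\sigma\lesssim\eps/T_0$. We also have $N\lesssim\eps/T_0$, because $R<1/2$ allows at most one vector for each value of $q$. So the piece contributes $\lesssim(\eps^2/T_0)\,NT_0^{d/2}$. By Lemma~\ref{height} and summation over $T_0$, it suffices to show that
\begin{equation}\label{mean}
\sum_{\text{pieces}}NT_0^{d/2}\lesssim1.
\end{equation}

This is clear if $T_0/\eps$ is bounded below, so assume it is small. Let $N^*$ count the non-zero $w\in\Lambda^*$ of length at most $c/R$, for a large constant $c$. By flatness $N^*\ge1$. Apply Poisson summation to a non-negative majorant of the ball with compactly supported Fourier transform. This gives
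\[
N\lesssim R^{d+1}T_0^{-1/2}(1+N^*)\lesssim R^{d+1}T_0^{-1/2}N^*.
\]
Each $w$ counted by $N^*$ has $|w'|\lesssim1/R$, and $|w|\lesssim\sqrt{T_0}/R=T_0/\eps$ on the whole cube. In particular $w'\ne0$. There are $\lesssim R^{-d}$ choices for $w'$. For each, the possible $w$ define $\lesssim|w'|$ slabs near $\Pi_C$, each of thickness $\lesssim\sqrt{T_0}/(R|w'|)$. So $\sum N^*T_0^{d/2}\lesssim R^{-d-1}\sqrt{T_0}$, which proves (\ref{mean}).
\end{proof}

\section{A degree formula}\label{sec:degree}

A \emph{$k$-cone} is a rational polyhedral cone $C\subset H_k$ with $x_k>0$ on $C\setminus0$. Let $\hat C\subset H$ be its preimage under the projection to the first $k$ coordinates, and $\hat V$ the span of $\hat C$. The polytope $\K=\Pi_C\times[0,1]^{n-k}$, with points $\kappa=(y,t_k,\dots,t_{n-1})$, maps onto $\Pi_{\hat C}$ by
\[
\pi(\kappa)=(y,\ x_k(y)t_k,\ x_k(y)t_kt_{k+1},\ \dots).
\]
Let $\N(\kappa)\subset\hat V^*$ be the cone generated by the following forms: those on the span of $C$ that are non-negative on $C$ and vanish at $y$; the $x_{j+1}$ with $t_j=0$; and the $x_j-x_{j+1}$ with $t_j=1$, for $j\ge k$. Its elements are non-negative on $\hat C$ and vanish at $\pi(\kappa)$.

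The pairs $(\kappa,\nu)$ with $\nu\in\N(\kappa)$ form a space $\tilde\K$ homeomorphic to $\rr^{\dim\K}$. For continuous $p\colon\K\to\hat V^*$, the map
\[
\tilde\K\times[0,\infty)\to\hat V^*,\qquad(\kappa,\nu,c)\mapsto p(\kappa)-\nu+cq
\]
is proper, as one sees by evaluating at $\pi(\kappa)$. So it has a degree $\deg(p,m)$ over each $m$ that is not of the form $p(\kappa)-\nu$.

Let $\psi$ be a Lipschitz semialgebraic function on $\hat C$, homogeneous of degree one, and smooth on the relatively open cells of a polyhedral subdivision. For $z\ne0$ let $\partial\psi(z)$ be the affine space of forms that restrict to the differential of $\psi$ at $z$ on the span of the cell through $z$. We assume that $\partial\psi$ has closed graph. By the remarks after (\ref{expansion}), this holds for tame functions. The union $Z_\psi$ of all $\partial\psi(z)$ is then closed. It has measure zero, since on each cell the differential is constant along rays.

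A \emph{frame} for $\psi$ is a pair of continuous maps $z\colon\K\to\hat C\setminus0$ and $p\colon\K\to\hat V^*$ such that $p(\kappa)\in\partial\psi(z(\kappa))$ and $\N(\kappa)$ vanishes at $z(\kappa)$. A non-negative form that vanishes at a point vanishes on its cell. So at any $\kappa$ where these two conditions hold,
\begin{equation}\label{null}
p(\kappa)-\N(\kappa)\subset Z_\psi.
\end{equation}

\begin{lem}\label{degree}
With a suitable fixed orientation of $\tilde\K$, every frame satisfies $\deg(p,m)=1-W_{\hat C}(\psi)(m)$ for almost all $m$.
\end{lem}

\begin{proof}
Put $\Pi=\Pi_{\hat C}$, scale $z$ into $\Pi$, and fix $m\notin Z_\psi$. For a smooth probability density $\varrho$ supported in the interior of $\Pi$ put
\[
\psi_\eta(z)=\int\psi((1-\eta)z+\eta z')\varrho(z')\,dz',
\]
and extend it homogeneously. As $\eta\to0$ and $z_\eta\to z$, all limit points of $d\psi_\eta(z_\eta)$ lie in $\partial\psi(z)$, because the graph is closed and the fibers are affine. By (\ref{null}) and compactness, for small $\eta$ the degree over $m$ is unchanged when we deform $p$ linearly to $d\psi_\eta\circ z$, and then $z$ linearly to $\pi$.

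The map $(\kappa,\nu)\mapsto(\pi(\kappa),\nu)$ from $\tilde\K$ to the bundle of inner normal cones of $\Pi$ is proper, and is a homeomorphism over the interior of $\Pi$. So it has degree one. For almost all $m$, it follows that $\deg(d\psi_\eta\circ\pi,m)$ is the signed number of critical points of $\psi_\eta-m$ on the faces of $\Pi$ that have negative value and inward differential. By Morse theory on a polytope this is $\chi(\{\psi_\eta<m\})$.

Finally, let $z$ be a zero of $\psi-m$. Since $m\notin\partial\psi(z)$, there is a vector tangent to the cell of $z$ in $\Pi$ on which all elements of $\partial\psi(z)-m$ equal one. A partition of unity gives a vector field, tangent to the faces of $\Pi$, along which $\psi-m$ and $\psi_\eta-m$ strictly increase near $\{\psi=m\}$ for small $\eta$. Its flow shows that $\{\psi<m\}$ and $\{\psi_\eta<m\}$ are homeomorphic.
\end{proof}

We will compare degrees along Lipschitz homotopies $p_s$. For almost all $m$, the difference $|\deg(p_1,m)-\deg(p_0,m)|$ is at most the number of $(\kappa,s)$ with $m\in p_s(\kappa)-\N(\kappa)$. For a face $\G$ of $\K$ let $\N_\G$ be the span of $\N$ on the relative interior of $\G$. By the area formula, the integral over a bounded set of $m$ of the contribution of this relative interior is
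\begin{equation}\label{sweep}
\lesssim\int_{\G\times[0,1]}\bigl|\operatorname{Jac}\bigl((\kappa,s)\mapsto p_s(\kappa)\bmod\N_\G\bigr)\bigr|.
\end{equation}

\section{Proof of Theorem \ref{comb}}\label{sec:comb}

Let $C$ be a $k$-cone and $\varphi$ a tame function on $H$. We say that functions $\psi_i$ \emph{approximate $\varphi$ on $\hat C$} if two conditions hold. First, $W_{\hat C}(\psi_i)\to W_{\hat C}(\varphi)$ in $L^1_{\mathrm{loc}}$. Second, the distance from any differential of $\psi_i|_{\hat C}$ to the set of differentials of $\varphi|_{\hat C}$ tends to zero uniformly. Theorem~\ref{comb} is the case $k=1$ of the following.

\begin{prop}\label{induction}
Given finitely many tame $\varphi$ and finitely many $k$-cones $C$, there are regular fans $\Sigma_i$ that subdivide each $\hat C$, such that $\varphi_{\Sigma_i}$ approximates $\varphi$ on $\hat C$ for all $\varphi$ and $C$.
\end{prop}

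Let $C_0$ be a $k$-cone containing the given ones, and $\Sigma_\eps$ its subdivision from Lemma~\ref{resolve}. If $k=n$ put $\psi_\eps=\varphi_{\Sigma_\eps}$. If $k<n$ put $a=x_{k+1}$ and $M=\lceil\eps^{-1/2}\rceil$. View $\rr^k$ as $\rr^k\times0$, and pull the $\lambda_v$ back to $\hat C_0$. For $z\in\hat C_0$ put
\begin{equation}\label{layer}
r(z)=z-\sum_v(\lambda_v-Ma)^+(z)\,v,\qquad
\psi_\eps=\varphi\circ r+\sum_v\varphi(v)(\lambda_v-Ma)^+.
\end{equation}
For $\sigma\in\Sigma_\eps$ and a set $\tau$ of generators consider the $(k+1)$-cone
\[
\alpha_{\sigma,\tau}=\{(b,a):b\in\sigma,\ 0\le a\le x_k(b),\ \lambda_v(b)\le Ma\text{ for all }v,\text{ with equality for }v\in\tau\}.
\]
For $\tau\subset\sigma$, let $E_{\sigma,\tau}\subset\hat\sigma$ be the cell where $\lambda_v\ge Ma$ for $v\in\tau$ and $\lambda_v\le Ma$ for $v\notin\tau$. Since $x_k(v)\ge1$, formula (\ref{layer}) gives
\begin{equation}\label{join}
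E_{\sigma,\tau}=\operatorname{cone}(\tau)\oplus\hat\alpha_{\sigma,\tau}.
\end{equation}
This sum is direct also on lattices, because the $\lambda_v-Ma$ are integral. On it, $\psi_\eps$ is the sum of a linear function on the first summand and $\varphi$ on the second. In particular $\partial\psi_\eps$ has closed graph for the subdivision by these cells.

\begin{prop}\label{estimate}
As $\eps\to0$, the functions $\psi_\eps$ approximate $\varphi$ on $\hat C$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{induction}]
We use descending induction on $k$. For $k=n$ this is Proposition~\ref{estimate}. Let $k<n$ and fix $\eps$. The induction hypothesis for the cones $\alpha_{\sigma,\tau}$ gives fans $\Sigma_i^+$. By (\ref{join}), the cones $\operatorname{cone}(\tau)\oplus\beta$, with $\tau\subset\sigma$ and with $\beta\in\Sigma_i^+$ contained in $\hat\alpha_{\sigma,\tau}$, are regular. They form a fan, since they are closed under taking faces and their relative interiors partition $\hat C_0$ by (\ref{layer}).

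The interpolant of $\varphi$ on this fan is given by (\ref{layer}) with $\varphi\circ r$ replaced by $\varphi_{\Sigma_i^+}\circ r$. An intersection of cells $E_{\sigma,\tau}$ is again the direct sum of a cone of $\Sigma_\eps$ and some $\hat\alpha_{\sigma',\tau'}$. So (W1) and (W3) show that $W_{\hat C}$ of the interpolant tends to $W_{\hat C}(\psi_\eps)$ as $i\to\infty$. By (\ref{join}) its differentials approach those of $\psi_\eps$. Proposition~\ref{estimate} and a diagonal choice finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
We write the proof for $k<n$. For $k=n$ omit $a$, $M$ and $\theta$; the only other change is indicated in Step 3.

Put $\theta=(t_{k+1},\dots,t_{n-1})$ and $\xi(\theta)=(1,t_{k+1},t_{k+1}t_{k+2},\dots)$. The points of $\hat C$ are the $(b,a\xi(\theta))$ with $b\in C$ and $0\le a\le x_k(b)$. Denote the values of $\varphi$ and $d\varphi$ there by $\varphi_\theta(b,a)$ and $d\varphi(b,a,\theta)$. Both are smooth in $(b,a,\theta)$ for $b\neq0$.

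\emph{Step 1: the interpolation errors.} Let $\sigma\subset C$ be a cone of $\Sigma_\eps$, let $x\in\sigma^*\cap\Pi_C$, and let $b$ be a point of $\sigma$ with $\max_v\lambda_v(b)=1$. Put $\bar b=(b,1/M)/q(b)\in\rr^{k+1}$. For $v\in\sigma$ put
\[
Y_v=\frac{v-q(v)\bar b}{\sqrt{q(b)}},\qquad\delta_v=\varphi(v)-d\varphi(b,1/M,\theta)(v).
\]
Lemma~\ref{resolve} and convexity give $|b-q(b)x|^2\lesssim\eps q(b)$. With $Y'_v=(v-q(v)x)/\sqrt{q(b)}$ and $Y''=\sqrt{q(b)}\,(x-\bar b)$ we obtain
\begin{equation}\label{Y}
Y_v=Y_v'+\frac{q(v)}{q(b)}Y'',\qquad|Y_v'|^2\lesssim\eps\frac{q(v)}{q(b)},\qquad|Y''|^2\lesssim\eps.
\end{equation}
Taylor's formula for $\varphi_\theta$ gives $|\delta_v|\lesssim|Y_v|^2q(b)/q(v)$. If $\lambda_v(b)=1$ then $q(v)\le q(b)$. Hence
\begin{equation}\label{delta}
|\delta_v|\lesssim\eps\qquad\text{if }\lambda_v(b)=1.
\end{equation}

On a maximal cell $E_{\sigma,\tau}$ of $\hat C$ with $\tau\ne\emptyset$, the differentials of $\psi_\eps$ have the form
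\[
d\varphi(b,1/M,\theta)+\sum_{v\in\tau}\delta_v(\lambda_v-Ma),
\]
with $\lambda_v(b)=1$ for $v\in\tau$. The norm of $\lambda_v$ is $\lesssim\eps^{-1/2}$, by Lemma~\ref{resolve} and the ball contained in $\V_x$. So the sum is $O(\sqrt\eps)$. This proves the assertion on differentials.

\emph{Step 2: a correction term.} For $y\in\Pi_C$ take $\zeta,x$ as in (\ref{minty}). Let $\sigma\in\Sigma_\eps$ be the smallest cone containing $\zeta$, so that $x\in\sigma^*$. Put $\beta_v=\lambda_v(\zeta)/\max_{v'}\lambda_{v'}(\zeta)$. For $i=1,\dots,4$ let $h_i$ rise linearly from $0$ to $1$ on $[(i-1)/4,i/4]$ and be constant on either side. Define
\[
b=\sum_vh_2(\beta_v)v,\qquad b^\circ=\sum_vh_4(\beta_v)v,\qquad\tilde b=(b,\xi(\theta)/M),
\]
and, with $\tau$ running over the faces of $\sigma$,
\[
\gamma=\sum_\tau\ \prod_{v\in\tau}h_1(\beta_v)\prod_{v\notin\tau}(1-h_1(\beta_v))\sum_{v\in\tau}h_3(\beta_v)\,\delta_v\,\lambda_v\circ\pr_{\tau,x}.
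\]
These are Lipschitz and piecewise smooth in $(y,\theta)$. Only faces containing all $v$ with $\beta_v\ge1/4$ contribute to $\gamma$. With (\ref{delta}) and Lemma~\ref{resolve} this gives
\begin{equation}\label{gamma}
\gamma(v)=h_3(\beta_v)\delta_v\quad\text{if }\beta_v\ge1/4,\qquad\sup_{\V_x}|\gamma|\lesssim\eps.
\end{equation}
Put $\tilde\gamma=\gamma-M\gamma(b)a$. This form vanishes on the cell through $\tilde b$. Indeed, on that cell $\lambda_v=0$ when $\beta_v\le1/4$, and $\lambda_v=Ma$ when $\beta_v\ge1/2$.

\emph{Step 3: frames and homotopies.} Define $(z,p)$ on $\K$ as follows.
\begin{itemize}
\item For $2/3\le t_k\le1$ let $z=(b,a\xi(\theta))$ and $p=d\varphi(b,a,\theta)$, where $a$ runs linearly from $1/M$ to $x_k(b)$.
\item For $1/3\le t_k\le2/3$ let $z=\tilde b$ and $p=d\varphi(b,1/M,\theta)+(2-3t_k)\tilde\gamma$.
\item For $0\le t_k\le1/3$ let $z=3t_k\tilde b+(1-3t_k)b^\circ$ and $p=d\varphi(b,1/M,\theta)+\tilde\gamma$.
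\end{itemize}
In the last range, $p(v)=\varphi(v)$ for every $v$ that occurs in $b^\circ$. By (\ref{join}) we have a frame for $\psi_\eps$.

We deform $p$ in two stages. First multiply $\tilde\gamma$ by $s$, going from $1$ to $0$. Then replace the level $1/M$ by $s/M$, again going from $1$ to $0$. The result belongs to a frame for $\varphi$. At points with $t_k>0$, the inclusion (\ref{null}) holds throughout, for $\psi_\eps$ in the first stage and for $\varphi$ in the second: for $t_k\le2/3$ use the point $\tilde b$, respectively $(b,s\xi(\theta)/M)$. These points therefore affect only a null set of $m$. By Lemma~\ref{degree} it remains to show that (\ref{sweep}) tends to zero on the faces $\G=\Pi_{C'}\times\{0\}\times\Theta$, where $C'$ is a face of $C$ and $\Theta$ is a face of the $\theta$-cube.

For $k=n$ the frames are $(b^\circ,d\varphi(b)+\gamma)$ and $(b,d\varphi(b))$. There is then only the first stage, and $\G=\Pi_{C'}$ is any face.

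In the second stage, the map in (\ref{sweep}) is a fixed smooth map composed with
\[
(y,s,\theta)\mapsto\Bigl(\frac b{q(b)},\frac s{Mx_k(b)},\theta\Bigr)\in\Pi_{C'}\times[0,1/M]\times\Theta.
\]
The latter is injective almost everywhere on the set where its Jacobian is non-zero. So the integral is $O(1/M)$.

\emph{Step 4: the Jacobian of the first stage.} Let $V$ be the span of $C'$ and $e=\dim\Theta$. Then $\hat V^*/\N_\G=V^*\oplus\rr^e$, and $a\in\N_\G$. The map in (\ref{sweep}) is $(p',p'')$, where
\[
p'=(d\varphi(b,1/M,\theta)+s\gamma)|_V
\]
and $p''$ is a fixed smooth function of $(\bar b,\theta)$. Up to a null set, $\Pi_{C'}$ is the union of regions indexed by a full cone $\sigma\subset C'$ and a generator $v_0$ with $\beta_{v_0}=1$. On such a region we use the coordinates $\ell=\ell_x\in F_\sigma$ and $\beta_v\in[0,1]$ for $v\ne v_0$. Put $j=\dim\sigma$.

First vary $\ell$. The restriction of $A_x$ to the span of $\sigma$ stays fixed, so $\gamma$ is a fixed form composed with $\pr=\pr_{\sigma,x}$. Differentiate the identity $A_x(v,v'-\pr v')=0$, for $v$ in this span and $v'\in V$. Using (\ref{center}) we find
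\[
d\pr(v')=-\eps^{-1}d\ell(v')\pr(o_x),\qquad d\gamma=-\eps^{-1}\gamma(o_x)\,d\ell.
\]
By (\ref{gamma}) this is a bounded multiple of $d\ell\in\sigma^\perp$. So the Jacobian is $\lesssim$ that of the functions $(p'(v))_{v\in\sigma}$ and $p''$ in the variables $(\beta,s,\theta)$.

Let $J=\{v:\beta_v>1/4\}$. The variables $\beta_v$ with $v\notin J$ affect only the $p'(v')$ with $v'\notin J$, with derivatives $O(\eps)$. They contribute a factor $O(\eps^{j-|J|})$. For $v\in J$ we have
\[
p'(v)=\varphi(v)-(1-sh_3(\beta_v))\delta_v.
\]
By homogeneity, the Hessian of $\varphi_\theta$ at $\bar b$ has $\bar b$ in its kernel. By (\ref{expansion}), $\partial_\theta\varphi_\theta=af$ with $f$ smooth and homogeneous of degree zero. Hence, for $v,v'\in J$,
\begin{gather*}
\partial_{\beta_{v'}}\delta_v=-h_2'(\beta_{v'})\operatorname{Hess}\varphi_\theta(\bar b)(Y_v,Y_{v'}),\qquad
\partial_\theta\delta_v=-\frac{df(\bar b)(Y_v)}{M\sqrt{q(b)}},\\
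\partial_{\beta_{v'}}\bar b=h_2'(\beta_{v'})\,Y_{v'}/\sqrt{q(b)}.
\end{gather*}
The terms that come from differentiating $sh_3(\beta_v)$ are $O(\eps)$, by (\ref{delta}).

Multiply the $e$ rows of $p''$ by $\eps$. The formulas above then exhibit the remaining matrix as the matrix of a bounded bilinear form between two lists of vectors. Each vector has the form $(c_vY_v,\sqrt\eps\,\mathbf e_i)$ or $(0,\sqrt\eps\,\mathbf e_i)$, with $c_v$ bounded and the $\mathbf e_i$ orthonormal, and each $Y_v$ occurs at most once in each list. Its determinant is bounded by a constant times the product of the norms of the two exterior products. Dividing by $\eps^e$ again, we get
\[
|\operatorname{Jac}|\lesssim\sum_{I\subset J}\eps^{j-|I|}\Bigl|\bigwedge_{v\in I}Y_v\Bigr|^2.
\]
Put $r_v=1+q(v)/q(b)$. When we insert (\ref{Y}), the vector $Y''$ occurs at most once in each non-zero term. Hence
\[
|\operatorname{Jac}|\lesssim\eps^j\,\max_{v\in J}r_v\,\prod_{v\in J}r_v.
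\]

Consider the set where $Q\le q(b)<2Q$, for a power of two $Q$ with $1\le Q\le kq_\sigma$. There $r_{v_0}\le2$. For the other $v\in J$, the inequality $h_2(\beta_v)q(v)<2Q$ confines $\beta_v$ to an interval of length $\lesssim1/r_v$. So the integral over $(\beta,s,\theta)$ is
\[
\lesssim\eps^j\sum_Q(1+q_\sigma/Q)\lesssim\eps^jq_\sigma.
\]
Integrating over $\ell$ and summing over $\sigma$ gives the sum of Lemma~\ref{count}, which tends to zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\xx$ be a sufficiently high snc-model and $\xx^b$ its barycentric blow-up, with boundary $B=\sum B_j$. Then $\xx^b$ satisfies the hypothesis of Lemma~\ref{push}, and its cone complex is a union of faces of a single orthant.

\begin{lem}\label{nefapprox}
Let $\Lbar\in\A(S)$ be semipositive up to a good twist, with $L_0,\varphi$ as in Proposition~\ref{slope}. There are uniformly Lipschitz, convex, rational piecewise linear functions $\psi_i$ on the cone complex of $\xx^b$ that converge locally uniformly to $\varphi$, and an ample $A$, such that for $D_i=L_0+D_{\psi_i}$ all $D_i+A$ are nef and
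\[
\lim_iD_i^n=\int_Sc_1(\Lbar)^n.
\]
\end{lem}

\begin{proof}
The function $\varphi$ is convex on each cone and has partial derivatives bounded by some integer $c$. Take its differential on a cone at a rational interior point, and give it the coefficient $-c$ on all other rays. This is a rational linear form $m\le\varphi$ on the whole complex. Enumerate these forms and let $\psi_i$ be the maximum of the first $i$.

Choose $A$ such that $L_0+A+\sum m_jB_j$ is ample whenever all $|m_j|\le c$. Give the $i$ bundles that occur smooth positive metrics, and take the maximum of their potentials on $S$. This is a continuous semipositive metric on $D_i+A$, on a toroidal model where $D_i$ is defined. So $D_i+A$ is nef, and its curvature $T_i$ satisfies $\int_ST_i^n=(D_i+A)^n$.

Suppose first that $\Lbar$ is semipositive. Give $A$ a smooth positive metric and put $T=c_1(\Lbar\otimes\bar A)$. By Proposition~\ref{slope}(b), $T$ and the $T_i$ extend to closed positive currents on $\xx^b$ in the class of $L_0+A+(c+1)B$. For $\eta>0$ and large $i$, their potentials differ by at most $\eta|u|+O(1)$.

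We use \cite[Theorem~1.16]{begz}: among cohomologous closed positive currents with potentials locally bounded on $S$, a more singular one has no larger Monge-Amp\`ere mass on $S$. Choose K\"ahler forms $\Omega,\Omega'$ with $\Omega$ cohomologous to $\Omega'+[B]$. Then $T+\eta(\Omega'+[B])$ is more singular than $T_i+\eta\Omega$. The mixed masses are bounded in terms of the cohomology classes, so
\[
\int_ST^n\le\int_S(T_i+\eta\Omega)^n\le\int_ST_i^n+O(\eta).
\]
The same holds with $T$ and $T_i$ exchanged. Thus $(D_i+A)^n\to\int_Sc_1(\Lbar\otimes\bar A)^n$, and this integral is finite.

The argument applies with the same $\psi_i$ after twisting by a semipositive good bundle, and after enlarging $A$. Both sides are polynomial in the twist. The formula therefore holds for all good twists, and with $A$ removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The extensions exist by Proposition~\ref{slope}. By Lemma~\ref{semipos} and polarization, the two sides of (\ref{cw}) for tuples in $G$ are the same linear combinations of the two sides for tuples $(\Lbar,\dots,\Lbar)$, where $\Lbar$ runs over a finite set of semipositive elements of $\A(S)$. This gives absolute convergence. Let $\err(\xx')$ be the maximum of $|[\Lbar,\xx']^n-\int_Sc_1(\Lbar)^n|$ over this set. Fix an snc-model $\xx_0$ above which Proposition~\ref{slope} applies to these $\Lbar$.

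We claim that every snc-model $\xx$ above $\xx_0$ has toroidal blow-ups with arbitrarily small error. Each ray of the complex of $\xx^b$ is the barycenter of a cone of some dimension $j$. Send it to $(1,\dots,1,0,\dots,0)\in H$, with $j$ ones. This identifies the cones of $\xx^b$ compatibly with faces of $H$. So a regular subdivision of $H$ defines a toroidal blow-up of $\xx^b$.

The slope functions give finitely many tame functions on cones $H_k$. Extend them to $H$ so that they do not depend on the remaining variables. Let $\Sigma_i$ be given by Theorem~\ref{comb}, and let $\xx_i$ be the corresponding models. By Proposition~\ref{slope}(c),
\[
[\Lbar,\xx_i]=L_0+D_{\varphi_{\Sigma_i}}.
\]
By (W4), $W_C(\varphi_{\Sigma_i})\to W_C(\varphi)$ on every cone $C$ of $\xx^b$. By (W2), the functions $\psi_i$ of Lemma~\ref{nefapprox} have the same property. Lemmas~\ref{push} and~\ref{nefapprox} now give $[\Lbar,\xx_i]^n\to\int_Sc_1(\Lbar)^n$. This proves the claim.

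For $\xx'$ above $\xx_0$, let $N(\xx')$ be the number of points of $\xx_0$ that are the image of a boundary component of $\xx'$. Put
\[
\I'=\{\xx'\text{ above }\xx_0:\ \err(\xx')\le1/(1+N(\xx'))\}.
\]
On the toroidal blow-ups of a given $\xx$, the number $N$ is at most the number of strata of $\xx$. By the claim, $\I'$ is cofinal. Any member of $\I'$ above the blow-up of $\xx_0$ in $j$ distinct boundary points has error at most $1/(1+j)$. So the error tends to zero along $\I'$.
\end{proof}

\section{Proof of Theorem \ref{cluster}}\label{sec:cluster}

By Theorem~\ref{main}, $I$ is a cluster value. If $[\Lbar]$ is Cartier the net is eventually constant, so $\mathrm{Cl}=\{I\}$. The other cases rest on two lemmas.

\begin{lem}\label{upper}
Let $\Lbar$ be semipositive up to a good twist. If $n=2$ then $\lim_{\I}[\Lbar,\xx]^2=I$. If $n=3$ then $\limsup_{\I}[\Lbar,\xx]^3\le I$.
\end{lem}

\begin{proof}
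Use the notation of Lemma~\ref{nefapprox} and put $N_i=D_i+A$. Enlarging $A$, we may assume $N_i^n\ge1$. Given $\eta>0$, choose $i_0$ with $|\psi_i-\varphi|\le\eta|u|$ for $i\ge i_0$. Let $\xx'$ be any model above $\xx^b$ on which $D_{i_0}$ is defined. Put $D=[\Lbar,\xx']$, and $F_i=D-D_i$ on a common projective model.

By Proposition~\ref{slope}(c) we have $-3\eta B\le F_i\le3\eta B$ for $i\ge i_0$. Hence the product of $F_i$ with $n-1$ factors $N_i$ or $A$ is $O(\eta)$, uniformly in $i$ and $\xx'$. The pushforward of $F_i$ to $\xx'$ tends to zero. Hence the product of $F_i$ with $n-1$ factors $D$ or $A$ tends to zero as $i\to\infty$.

For $n=2$ we get $D^2-D_i^2=F_iD+F_iD_i=o(1)+O(\eta)$. For $n=3$ we get
\[
D^3-D_i^3=F_iD(D-A)+F_iD_i(N_i+D_i)+F_i^2N_i=o(1)+O(\eta)+F_i^2N_i.
\]
By the Hodge index theorem, $F_i^2N_i\le(F_iN_i^2)^2/N_i^3=O(\eta^2)$. Now let $i\to\infty$.
\end{proof}

The \emph{defect} of a stratum of codimension two, with cone generated by $v_1,v_2$, is
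\[
d=\varphi(v_1)+\varphi(v_2)-\varphi(v_1+v_2).
\]

\begin{lem}\label{defect}
If $[\Lbar]$ is not Cartier, then above every model there are snc-models with a stratum of codimension two whose defect is non-zero and arbitrarily small.
\end{lem}

\begin{proof}
Take a high snc-model. By Proposition~\ref{slope}(c), $\varphi$ is non-linear on one of its cones, and hence on a two-dimensional rational cone in the interior of that cone. Being a rational function, it is non-linear on each two-dimensional subcone of the latter. A projective regular subdivision contains such a subcone, say with generators $v_1,v_2$. Star subdivisions produce the cones generated by $v_1$ and $v_2+jv_1$, with defects
\[
d_j=\varphi(v_1)+\varphi(v_2+jv_1)-\varphi(v_2+(j+1)v_1).
\]
As $\varphi$ is smooth at $v_1$, we have $d_j\to0$. If infinitely many $d_j$ vanished, the rational function $j\mapsto\varphi(v_2+jv_1)-j\varphi(v_1)$ would be periodic, hence constant, and $\varphi$ would be linear on the subcone.
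\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
The case $n=2$ follows from Lemmas~\ref{upper} and~\ref{semipos} by polarization. Let $n\ge3$ and suppose that $[\Lbar]$ is not Cartier. Let $Z\subset\xx$ be the closure of a stratum as in Lemma~\ref{defect}, with defect $d$, and put $D=[\Lbar,\xx]$.

Blow up a general point of $Z$. The exceptional divisor has $v_E=v_1+v_2$. So the new Mumford-Lear extension is $D-dE$, with self-intersection $D^n-d^n$. As $\dim Z>0$ we can blow up any number of such points. All the values
\begin{equation}\label{steps}
D^n-jd^n,\qquad j=0,1,2,\dots
\end{equation}
are thus attained above $\xx$, and $[\Lbar]$ is not integrable on $\I$.

Let $n=3$, and let $\Lbar$ be semipositive up to a good twist. Then $d>0$ by convexity. By the claim in the proof of Theorem~\ref{main}, some toroidal blow-up of $\xx$ has self-intersection as close to $I$ as we wish. Take the stratum of Lemma~\ref{defect} with $j$ large. In this blow-up its cone has a subcone generated by $v_1$ and $v_2+j'v_1$ with $j'\ge j$, whose defect is again non-zero and small. Applying (\ref{steps}) there shows $[-\infty,I]\subset\mathrm{Cl}$. Lemma~\ref{upper} gives the reverse inclusion.

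Let $n\ge4$. First blow up a curve $\Gamma\subset Z$ cut out by $n-3$ general hypersurfaces of large degree $e$. By Bertini's theorem the result is a regular nc-model. Again $v_E=v_1+v_2$, so the self-intersection becomes
\[
D^n-nd^{n-1}(D\cdot\Gamma)+d^n\deg N_{\Gamma/\xx}.
\]
Here $D\cdot\Gamma=O(e^{n-3})$, whereas $\deg N_{\Gamma/\xx}=(n-3)e^{n-2}\deg Z+O(e^{n-3})$. So we can move the self-intersection arbitrarily far in the direction of the sign of $d^n$. Blowing up points of $Z\setminus\Gamma$ moves it back in steps of size $|d|^n$. Every real number is therefore within $|d|^n$ of a value attained above $\xx$. As $d$ can be arbitrarily small, $\mathrm{Cl}=[-\infty,\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compacttype}]
By Theorem~\ref{cluster} we must decide when $[\Lbar]$ is Cartier, and the good twist plays no role. If all degenerations are of compact type, the graphs in the proof of Proposition~\ref{slope} are trees. The currents are then constant and $\varphi$ is linear on each cone, so $[\Lbar]$ is Cartier.

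Conversely, suppose that $[\Lbar]$ is Cartier. On a high snc-model we can then take $\varphi=0$ in Proposition~\ref{slope}. By part (b) of that proposition, the b-line bundle stays Cartier when we pull the family back to a curve over which it has semistable reduction. By \cite[Theorem~11.2]{jj}, it is given there on the skeleton by $g_\mu(x,\cdot)$ or $g_\mu(K,\cdot)$, up to a piecewise affine function. These functions have Laplacians $\delta_x-\mu$ and $\delta_K-(2g-2)\mu$. The measure $\mu$ has positive density on every edge that lies in a cycle. So the functions are piecewise affine only if the graph is a tree.
\end{proof}

\end{document}
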